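\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\WW}{\mathrm W}
\newcommand{\LL}{\mathrm L}
\newcommand{\CC}{\mathrm C}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{ttt}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}

\title{ON THE MORSE--SARD THEOREM IN $\WW^{n,1}(\R^n)$:\\ AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain, Korobkov and Kristensen proved that the critical values of a
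function in $\WW^{n,1}(\R^n)$ form a null set. We give a short proof that
uses only the basic calculus of Sobolev functions, the area formula and
B\'ezout's inequality. The same method gives the Luzin $N$--property, the
$\CC^1$--regularity of almost all level sets, and the extension of these
results to $\BV_n(\R^n)$.
\end{abstract}

\section*{Introduction}

Our subject is the scalar case of the Morse--Sard theorem.
\bigskip

\noindent{\bf Theorem (Morse, 1939, \cite{Mo}).}
{\sl If $f\in\CC^n(\R^n)$, then $f$ maps the set $\{\nabla f=0\}$ onto a set
of Lebesgue measure zero.}
\bigskip

Sard \cite{S} extended this to mappings, and Whitney's example \cite{Wh}
shows that $n-1$ derivatives do not suffice. The $n$-th derivatives may,
however, be taken in the weak sense. De~Pascale \cite{DeP} proved the theorem
in $\WW^{n,p}$ for $p>n$, and simpler proofs of his result were found by
Figalli \cite{Fig} and by Azagra, Ferrera and G\'omez-Gil \cite{AFG}. These
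arguments concern functions of class $\CC^{n-1}$. They do not reach the
endpoint $p=1$, where the function is continuous but need not be
differentiable everywhere. The endpoint was settled by Bourgain, Korobkov and
Kristensen, first in the plane \cite{BKK1} and then in every dimension
\cite{BKK2}.

Let $v\in\WW^{n,1}(\R^n)$, and let $Z_v$ be the set of all points at which the
Fr\'echet differential $v'$ exists and vanishes. The main theorem of
\cite{BKK2} states that $\Le^1(v(Z_v))=0$. We give a new proof of it (see
Theorem~\ref{MS}). We also recover its companions from \cite{BKK2}: the Luzin
$N$--property with respect to the Hausdorff content $\H^1_\infty$ (see
Theorem~\ref{LN}), the regularity of almost all level sets (see
Theorem~\ref{LS}), and the extension to $\BV_n(\R^n)$ (see Theorem~\ref{BV}).
The proof of the main theorem is complete at the end of Section~\ref{sMS}.

The proof in \cite{BKK2} draws on Maz'ya's trace inequality \cite{M}, Adams'
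estimate for Choquet integrals of maximal functions \cite{Ad}, Yomdin's bound
for near-critical values of polynomials \cite{Yom}, Dorronsoro's
differentiability results \cite{Dor}, Luzin-type approximation by smooth
functions, and the classical Morse--Sard theorem. The later generalizations
\cite{HKK,FKR} also rest on the estimates of Adams and Yomdin. None of these
results is assumed here. In particular, the approximation theorem of
\cite[Section~3]{BKK2} is not needed, and we do not reprove it.

Two short arguments take their place. The first (Lemma~\ref{weight}) is an
explicit recursion on dyadic cubes. It produces one summable family of numbers
that controls the averages of $|\nabla v|$ and the oscillation of $v$ at all
scales. The second (Lemma~\ref{poly}) obtains the scalar case of Yomdin's bound
by minimizing a sum of three squares, with no semialgebraic geometry. Since we
allow polynomials of degree $n$, the resulting local estimate tends to zero
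when summed over a fine grid, and no smooth case has to be treated separately.

Several ideas are borrowed. The plan of subtracting a polynomial and sorting
the critical points by the size of the remainder is that of
\cite[Lemma~4.2]{BKK2}, and the outline of Section~\ref{sBV} follows
\cite[Section~6]{BKK2}. Polynomials of top degree are used in the same way by
Yomdin \cite{Yom} in the smooth case. Corollary~\ref{allk} is a dyadic form of
Adams' inequality (compare \cite{OV}). Its proof uses Maz'ya's truncation
method \cite{M} and is related to the boxing inequality \cite{Gus,MZ}. In
Lemma~\ref{poly}, the passage from minimum points to a Jacobian integral is
modelled on the Aleksandrov--Bakelman--Pucci argument. The area formula has
been applied to near-critical values before, together with a semialgebraic
selection theorem (see, e.g., \cite{LRT}). We do not know of an earlier source
for the proofs of Lemmas~\ref{weight} and~\ref{poly}.

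\section{Preliminaries}\label{sP}

For $n=1$ the results on $\WW^{n,1}$ are classical facts about absolutely
continuous functions, so we assume $n\ge2$. The letter $C$ stands for constants
that depend only on $n$. We write $\Le^1$ for outer Lebesgue measure on $\R$,
$|E|$ for the volume of $E\subset\R^n$, and $\av{u}_E$ for the mean of $u$ over
$E$. The content $\H^1_\infty(E)$ is the infimum of $\sum_i\diam E_i$ over all
countable covers of $E$; it has the same null sets as $\H^1$. Functions in
$\WW^{n,1}(\R^n)$ are taken to be continuous. This is possible because
$\sup|v|\le\|\partial_1\cdots\partial_nv\|_{\LL^1}$ for test functions, and
these are dense. Weak derivatives are denoted by $\nabla^kv$, and the
Fr\'echet differential by $v'$.

A {\it cube} is a set $2^{-m}(j+[0,1)^n)$ with $j\in\mathbb Z^n$ and
$m\in\{0,1,2,\dots\}$. Its side length is $\ell(Q)=2^{-m}$, and its
{\it children} are its $2^n$ subcubes of half the side length. We use the
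Poincar\'e inequality
\begin{equation}\label{poinc}
\int_Q|u-\av{u}_Q|\le C\ell(Q)\int_Q|\nabla u|,\qquad u\in\WW^{1,1}(Q).
\end{equation}
If $u$ vanishes on at least half of $Q$, then
$|\av{u}_Q||Q|\le2\int_Q|u-\av{u}_Q|$, so in this case \eqref{poinc} also holds
with $\int_Q|u|$ on the left.

Below, $\Omega$ is either $\R^n$ or $[0,1)^n$, and all cubes lie in $\Omega$.

\begin{df}
A {\it weight} is a family $c=(c_Q)$ of nonnegative numbers indexed by the
cubes. We put
$$
a_Q=\sum_{R\supsetneq Q}c_R,\qquad s_Q=a_Q+c_Q,\qquad
s(x)=\sum_{Q\ni x}c_Q,\qquad \|c\|_k=\sum_Q\ell(Q)^kc_Q .
$$
The weight {\it dominates} a scalar or vector function $u$ if
$\av{|u|}_Q\le s_Q$ for every $Q$.
\end{df}

For $t>0$ let $\St_t=\{Q:a_Q\le t<s_Q\}$. These are the maximal cubes with
$s_Q>t$, so they are disjoint and their union is $\{s>t\}$. A given cube $Q$
belongs to $\St_t$ for $t$ in an interval of length $c_Q$. Hence
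\begin{equation}\label{N}
N(t):=\sum_{Q\in\St_t}\ell(Q)\qquad\text{satisfies}\qquad
\int_0^\infty N(t)\,\dd t=\|c\|_1 .
\end{equation}

\begin{lem}\label{weight}
Every $u\in\WW^{1,1}(\Omega)$, scalar or vector valued, is dominated by a
weight $c$ with $\|c\|_{n-1}\le C\|u\|_{\WW^{1,1}(\Omega)}$.
\end{lem}

\begin{proof}
It suffices to treat one unit cube $I$. Put $f=|u|$, so that
$|\nabla f|\le|\nabla u|$, and $K=2^{n+1}$. Starting from $a_I=0$ and passing
from each cube to its children, define
$$
c_Q=K\av{(f-a_Q)_+}_Q .
$$
Then $\av{f}_Q\le a_Q+c_Q$, so $c$ dominates $u$. By Lebesgue's
differentiation theorem, $f\le s$ almost everywhere.

Cut $f$ into the slices $h_R=1_R\min\{(f-a_R)_+,c_R\}$. For $x\in Q$, the
intervals $[a_R,s_R)$ with $x\in R\subset Q$ partition $[a_Q,s(x))$. Therefore
$(f-a_Q)_+=\sum_{R\subset Q}h_R$ a.e.\ in $Q$, and
\begin{equation}\label{slices}
\|c\|_{n-1}=K\sum_Q\frac1{\ell(Q)}\sum_{R\subset Q}\int_Rh_R
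\le2K\sum_R\frac1{\ell(R)}\int_Rh_R .
\end{equation}
The term $R=I$ of the last sum is at most $\int_If$. Any other $R$ is a child
of some $Q$, and $a_R=a_Q+c_Q$. By Chebyshev's inequality,
$|Q\cap\{f>a_R\}|\le|Q|/K=|R|/2$. Thus $h_R$ vanishes on at least half of $R$,
and the Poincar\'e inequality gives
\begin{equation}\label{oneslice}
\frac1{\ell(R)}\int_Rh_R\le C\int_R|\nabla h_R|
=C\int_{R\cap\{a_R<f<s_R\}}|\nabla f| .
\end{equation}
The sets $R\cap\{a_R<f<s_R\}$ are pairwise disjoint, so these terms add up to
at most $C\int_I|\nabla f|$.
\end{proof}

\begin{lem}\label{chain}
Let $u\in\WW^{1,1}(\Omega)$ and let $c$ dominate $\nabla u$. Then for all
cubes $Q\subset J$,
$$
|\av{u}_Q-\av{u}_J|\le C\Bigl(\ell(J)a_J+\sum_{Q\subset R\subset J}\ell(R)c_R\Bigr).
$$
\end{lem}

\begin{proof}
By \eqref{poinc}, the means of $u$ over a cube $S$ and over one of its children
differ by at most $C\ell(S)s_S$. Sum this over the cubes
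$Q\subsetneq S\subset J$, insert $s_S=a_J+\sum_{S\subset R\subset J}c_R$, and
use $\sum_{Q\subset S\subset R}\ell(S)\le2\ell(R)$.
\end{proof}

\begin{cor}\label{allk}
If $w\in\WW^{n,1}(\Omega)$ and $1\le k\le n-1$, then $\nabla^kw$ is dominated
by a weight $c$ with $\|c\|_k\le C\|w\|_{\WW^{n,1}(\Omega)}$.
\end{cor}

\begin{proof}
For $k=n-1$ this is Lemma~\ref{weight}. Suppose that $c$ serves for $k+1$.
Apply Lemma~\ref{chain} to $u=|\nabla^kw|$ with $J$ a unit cube, so that
$a_J=0$. It shows that $\nabla^kw$ is dominated by the weight $C\ell(R)c_R$,
increased by $\int_R|\nabla^kw|$ when $\ell(R)=1$. This weight serves for $k$.
\end{proof}

\begin{cor}\label{point}
Let $w\in\WW^{1,1}_{\rm loc}(\R^n)$ be continuous, and let $c$ dominate
$\nabla w$ on $\Omega$. Put $\rho_J=\sum_{R\subset J}\ell(R)c_R$. Then for
every cube $J$ and every $x\in J$:
\begin{itemize}
\item[\rm(i)] $|w(x)-\av{w}_J|\le C\ell(J)s(x)$;
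\item[\rm(ii)] $\diam w(J)\le C(\ell(J)a_J+\rho_J)$;
\item[\rm(iii)] if $w'(x)$ exists, then $\av{\nabla w}_Q\to w'(x)$ as
$Q\ni x$ shrinks, and $|w'(x)|\le s(x)$.
\end{itemize}
\end{cor}

\begin{proof}
For (i) and (ii), let $Q$ shrink to $x$ in Lemma~\ref{chain}. For (iii), put
$g(z)=w(z)-w(x)-w'(x)\cdot(z-x)$. Then $g=o(\ell(Q))$ on $\partial Q$, so
$\av{\nabla g}_Q\to0$ by the Gauss--Green formula. Finally,
$|\av{\nabla w}_Q|\le s_Q\le s(x)$.
\end{proof}

The last lemma of this section uses two textbook facts. The area formula
\cite[\S3.3]{EG} says that
$\int_D|\det\nabla F|=\int_{\R^m}\#(D\cap F^{-1}(y))\,\dd y$ for a smooth map
$F\colon\R^m\to\R^m$ and a Borel set $D$. B\'ezout's inequality
\cite[\S11.5]{BCR} says that if the components of $F$ are polynomials of
degrees at most $d_1,\dots,d_m$, then each point has at most $d_1\cdots d_m$
preimages at which $\det\nabla F\ne0$. For such $F$ the two facts give
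\begin{equation}\label{area}
|F(D)|\le\int_D|\det\nabla F|\le d_1\cdots d_m\,|F(D)|
\qquad\text{for compact }D\subset\R^m .
\end{equation}

\begin{lem}\label{poly}
Let $P$ be a polynomial on $\R^n$ of degree at most $d$, where $d\ge1$, and
let $r,\lambda>0$. Suppose that $\diam E\le r$ and $|\nabla P|\le\lambda$
on $E$. Then the set $T=\{y\in\R:\dist(y,P(E))<\lambda r\}$ satisfies
$$
\Le^1(T)\le24(n+1)(2d)^n\lambda r .
$$
\end{lem}

\begin{proof}
After replacing $P(x)$ by $P(x_0+rx)/(\lambda r)$ with $x_0\in E$, we may
assume that $r=\lambda=1$ and that $E$ lies in the closed unit ball $B$. Given
$(y,\xi)\in T\times B$, let $x\in\R^n$ minimize the coercive function
$$
(P(x)-y)^2+|\nabla P(x)|^2+|x-\xi|^2 ,
$$
and put $h=y-P(x)$. Comparison with a suitable point of $E$ shows that the
minimum is at most $6$. Hence $|h|\le3$, $|\nabla P(x)|\le3$ and $|x|\le4$.
The vanishing of the gradient at the minimum reads
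$$
\xi=A(x,h):=x+\nabla^2P(x)\nabla P(x)-h\nabla P(x).
$$
Thus $T\times B\subset F(D)$, where $F(x,h)=(P(x)+h,\,A(x,h))$ and
$$
D=\{(x,h):\ |x|\le4,\ |h|\le3,\ |\nabla P(x)|\le3,\ |A(x,h)|\le1\}.
$$
Write $z=(x,h)$ and $F_i(z)=(z_i,A(z))$ for $i=1,\dots,n+1$. The first row of
$\nabla F$ is $(\nabla P,1)$, and its entries are bounded by $3$ on $D$. Since
the determinant is linear in this row,
$|\det\nabla F|\le3\sum_i|\det\nabla F_i|$ on $D$. The components of $A$ have
degree at most $2d$, and $F_i(D)\subset[-4,4]\times B$. So \eqref{area} yields
$$
\Le^1(T)|B|\le\int_D|\det\nabla F|\le3\sum_{i=1}^{n+1}\int_D|\det\nabla F_i|
\le3(n+1)(2d)^n\cdot8|B| .\qedhere
$$
\end{proof}

\section{On images of small sets}\label{sLN}

\begin{ttt}\label{LN}
Let $v\in\WW^{n,1}(\R^n)$ and $\varepsilon>0$. There is $\delta>0$ such that
$\Le^1(v(E))<\varepsilon$ for all $E\subset\R^n$ with $\H^1_\infty(E)<\delta$.
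Consequently $v$ maps $\H^1$--null sets to null sets.
\end{ttt}

\begin{proof}
By Corollary~\ref{allk}, $\nabla v$ is dominated on $\R^n$ by a weight $c$ with
$\|c\|_1<\infty$. Summing Corollary~\ref{point}(ii) over $J\in\St_t$, we get
$$
\Le^1(v(\{s>t\}))\le CtN(t)+C\sum_{R:\,s_R>t}\ell(R)c_R .
$$
As $t\to\infty$, the last sum tends to zero by dominated convergence, and
$\liminf tN(t)=0$ by \eqref{N}. Fix $t$ for which the right-hand side is less
than $\varepsilon/2$.

If $\H^1_\infty(E)<\delta\le1$, then $E$ is covered by cubes $J_i$ with
$\sum_i\ell(J_i)\le C\delta$. By Corollary~\ref{point}(i), the set
$v(J_i\cap\{s\le t\})$ has diameter at most $Ct\ell(J_i)$. Hence
$\Le^1(v(E))\le\varepsilon/2+Ct\delta$, which is less than $\varepsilon$ for
small $\delta$.
\end{proof}

\section{The Morse--Sard theorem for $\WW^{n,1}$ functions}\label{sMS}

\begin{ttt}\label{MS}
For every $v\in\WW^{n,1}(\R^n)$ we have $\Le^1(v(Z_v))=0$.
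\end{ttt}

The theorem follows from a local estimate.

\begin{lem}\label{key}
Let $v\in\WW^{n,1}(\R^n)$. For every cube $I$ and every polynomial $P$ of
degree at most $n$,
$$
\Le^1(v(Z_v\cap I))\le C\int_I|\nabla^n(v-P)| .
$$
\end{lem}

\begin{proof}
Both sides are invariant under translations and dilations of $\R^n$, so let
$I=[0,1)^n$. Put $w=v-P$. Changing $P$ by a polynomial of degree less than $n$,
we arrange that $w,\nabla w,\dots,\nabla^{n-1}w$ have mean zero on $I$. By
\eqref{poinc} and Corollary~\ref{allk}, $\nabla w$ is then dominated on $I$ by
a weight $c$ with $\|c\|_1\le C\int_I|\nabla^nw|$.

Let $Q\subset I$ and $\lambda>0$. At every $x\in Z_v\cap Q$ with
$s(x)\le\lambda$, Corollary~\ref{point} gives
$$
|\nabla P(x)|=|w'(x)|\le\lambda,\qquad
|v(x)-\av{w}_Q-P(x)|\le C\lambda\ell(Q).
$$
Applying Lemma~\ref{poly} with $r$ a large enough multiple of $\ell(Q)$, we
obtain
\begin{equation}\label{onecube}
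\Le^1\bigl(v(Z_v\cap Q\cap\{s\le\lambda\})\bigr)\le C\lambda\ell(Q).
\end{equation}
For each $j\in\mathbb Z$ choose $t_j\in[2^j,2^{j+1}]$ with
$2^jN(t_j)\le\int_{2^j}^{2^{j+1}}N(t)\,\dd t$. Since $t_{j+1}\le4t_j$, the sets
$\{t_j<s\le4t_j\}$ cover $\{0<s<\infty\}$, and the $j$-th of them is covered by
$\St_{t_j}$. So \eqref{onecube} and \eqref{N} give
$$
\Le^1\bigl(v(Z_v\cap\{0<s<\infty\})\bigr)\le C\sum_j2^jN(t_j)\le C\|c\|_1 .
$$
The set $Z_v\cap\{s=0\}$ has null image, by \eqref{onecube} with $Q=I$ and
$\lambda\to0$. The set $\{s=\infty\}$ has content at most
$\sqrt n\,\inf_tN(t)=0$, so it has null image by Theorem~\ref{LN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MS}]
On each cube $I$ of side $2^{-m}$ use Lemma~\ref{key} with a polynomial $P$
such that $\nabla^nP=\av{\nabla^nv}_I$. This gives
$$
\Le^1(v(Z_v))\le C\sum_{\ell(I)=2^{-m}}\int_I|\nabla^nv-\av{\nabla^nv}_I| .
$$
The dyadic averages of an integrable function converge to it in $\LL^1$, so
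the right-hand side tends to zero as $m\to\infty$.
\end{proof}

\section{Application to the regularity of level sets}\label{sLS}

\begin{ttt}\label{LS}
Every $v\in\WW^{n,1}(\R^n)$ is differentiable $\H^1$--almost everywhere. For
almost every $y\in\R$, the differential $v'$ exists and is nonzero at all
points of $v^{-1}(y)$, and $v^{-1}(y)$ consists of finitely many disjoint
compact $\CC^1$--manifolds of dimension $n-1$ without boundary.
\end{ttt}

We write $3Q$ for the union of $Q$ and the adjacent cubes of the same size.

\begin{lem}\label{lip}
Let $w\in\WW^{1,1}(\R^n)$ be continuous, let $c$ dominate $\nabla w$, and let
$\lambda>0$. There is a set $U$ with $\H^1_\infty(U)\le C\|c\|_1/\lambda$ such
that $|w(z)-w(x)|\le C\lambda|z-x|$ whenever $x\notin U$ and $|z-x|\le1$.
\end{lem}

\begin{proof}
By \eqref{N} there is $t\in[\lambda,2\lambda]$ with $N(t)\le\|c\|_1/\lambda$.
Let $\mathcal T$ be the family of maximal cubes with $\rho_Q>\lambda\ell(Q)$.
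They are disjoint, so their side lengths also add up to at most
$\|c\|_1/\lambda$. Let $U$ be the union of the sets $3Q$ with
$Q\in\St_t\cup\mathcal T$.

If $x\in3J\setminus U$, then $J$ lies in no cube of $\St_t\cup\mathcal T$.
Hence $a_J\le2\lambda$ and $\rho_J\le\lambda\ell(J)$, and
$\diam w(J)\le C\lambda\ell(J)$ by Corollary~\ref{point}(ii). Apply this to
the cubes containing $x$ and $z$ whose side length lies in $[|z-x|,2|z-x|)$.
Their closures meet and $w$ is continuous, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LS}]
The density of test functions and Corollary~\ref{allk} imply the following.
\begin{itemize}
\item[$(*)$] For each $k\in\mathbb N$ there is a smooth
$v_k\in\WW^{1,1}(\R^n)$ with bounded second derivatives such that
$\nabla(v-v_k)$ is dominated by a weight $c^k$ with $\|c^k\|_1\le4^{-k}$.
\end{itemize}
Let $U_k$ be the set from Lemma~\ref{lip} for $w=v-v_k$ and $\lambda=2^{-k}$.
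Put $V_m=\bigcup_{k\ge m}U_k$, so that $\H^1_\infty(V_m)\le C2^{-m}$. For
$x\notin V_m$ and $k\ge m$ the lemma gives
$|\nabla v_{k+1}(x)-\nabla v_k(x)|\le C2^{-k}$. Thus $\nabla v_k$ converges
uniformly on $\R^n\setminus V_m$ to a continuous function $g$. For the same
$x$ and $k$, and for $|z-x|\le1$,
\begin{equation}\label{unif}
|v(z)-v(x)-g(x)\cdot(z-x)|\le
\bigl(C2^{-k}+\|\nabla^2v_k\|_{\LL^\infty}|z-x|\bigr)|z-x| .
\end{equation}
So $v$ is differentiable, uniformly, at the points of $\R^n\setminus V_m$, with
$v'=g$. This proves the first assertion.

By Theorems~\ref{LN} and~\ref{MS}, almost every $y\ne0$ lies outside
$v(Z_v)\cup v(V_m)$ for some $m$. Fix such a $y$ and put $\Sigma=v^{-1}(y)$.
On $\Sigma$ the differential $v'$ is continuous and nonzero. Moreover,
$\Sigma$ is compact, because $v$ vanishes at infinity. Indeed, if $c$ dominates
$\nabla v$ and $\|c\|_1<\infty$, then $\sup_I|v|\le\av{|v|}_I+C\rho_I$ on unit
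cubes $I$, and these bounds are summable over $I$.

Given a point of $\Sigma$, choose orthonormal coordinates $(z',z_n)$ centred
there with $v'(0)=\alpha e_n$, $\alpha>0$. By \eqref{unif} and the continuity
of $g$, on a small cylinder $W=\{|z'|\le r,\ |z_n|\le r\}$ we have
$$
|v(z)-y-\alpha(z_n-x_n)|\le\tfrac\alpha4|z-x|
\qquad\text{for }x\in\Sigma\cap W,\ z\in W .
$$
Taking $x=0$, we see that $v>y$ on the top of $W$ and $v<y$ on its bottom. So
every vertical segment of $W$ meets $\Sigma$. Taking $z\in\Sigma$, we get
$|z_n-x_n|\le\frac13|z'-x'|$. Therefore $\Sigma\cap W$ is the graph of a
Lipschitz function $\psi$. Expanding $v$ to first order along this graph shows
that $\psi$ is differentiable in $\{|z'|<r\}$, with $\partial_i\psi=-g_i/g_n$.
These derivatives are continuous. Hence $\Sigma$ is a compact
$\CC^1$--hypersurface without boundary, and so it has finitely many components.
\end{proof}

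\section{On functions of class $\BV_n$}\label{sBV}

A function $v\in\WW^{n-1,1}(\R^n)$ belongs to $\BV_n(\R^n)$ if $D^nv$ is a
finite measure. Since $n\ge2$, it has a continuous representative \cite{PVS},
which we always use.

\begin{ttt}\label{BV}
Theorems~\ref{LN} and~\ref{MS} hold for $v\in\BV_n(\R^n)$, $n\ge2$.
Theorem~\ref{LS} holds for $v\in\BV_n(\R^n)$, $n\ge3$.
\end{ttt}

For the level sets in $\BV_2(\R^2)$, which may have corners, see \cite{BKK1}.

We need three standard facts about a scalar function $u\in\BV$, all in
\cite[Chapter~3]{AFP}. The first is \eqref{poinc}, with the variation
$\|Du\|(Q^\circ)$ in the interior of $Q$ in place of $\int_Q|\nabla u|$. The
second is the coarea formula
\begin{equation}\label{coarea}
\|Du\|(E)=\int_\R\H^{n-1}(E\cap\partial^*\{u>t\})\,\dd t
\qquad\text{for Borel sets }E,
\end{equation}
where $\partial^*G$ is the set of points at which $G$ has neither density $0$
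nor density $1$. The third is the Federer--Vol'pert theorem: the points that
are not Lebesgue points of $u$ are covered by an $\H^{n-1}$--null set and
countably many Lipschitz graphs. Here a {\it Lipschitz graph} is a rotated
graph of a Lipschitz function on $\R^{n-1}$.

In the proof of Lemma~\ref{weight} for $u\in\BV$, the right-hand side of
\eqref{oneslice} becomes
$$
C\int_{a_R}^{s_R}\H^{n-1}(R^\circ\cap\partial^*\{f>t\})\,\dd t .
$$
The cubes of $\St_t$ are disjoint, so by \eqref{coarea} these terms add up to
at most $C\|Df\|(I^\circ)$. Hence Corollary~\ref{allk} holds in $\BV_n$, with
$\|D^nw\|(\Omega^\circ)$ in place of $\int_\Omega|\nabla^nw|$, and the proof of
Theorem~\ref{LN} applies unchanged.

Now fix $v\in\BV_n(\R^n)$ and put $\mu=\|D^nv\|$. The next two lemmas together
give $\Le^1(v(Z_v))=0$.

\begin{lem}\label{bv1}
If $E$ is $\mu$--null or is a Lipschitz graph, then $\Le^1(v(Z_v\cap E))=0$.
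\end{lem}

\begin{proof}
Let $\varphi\colon\R^{n-1}\to\R$ be $L$--Lipschitz and put
$\Phi(x)=(x',x_n+\varphi(x'))$. The map $\Phi$ is bi-Lipschitz and preserves
volume. So the sets $\Phi(Q)$ are nested like the cubes $Q$ and have the same
volumes. They have diameter at most $C_L\ell(Q)$ and perimeter at most
$C_L\ell(Q)^{n-1}$, and they satisfy the Poincar\'e inequality with constant
$C_L\ell(Q)$, where $C_L$ depends on $n$ and $L$ only. Nothing else about cubes
was used in Section~\ref{sP} or in Lemma~\ref{key}, and rescaling does not
change $L$. Running the proof of Lemma~\ref{key} on these sets, with $P$ of
degree less than $n$, we obtain
\begin{equation}\label{shear}
\Le^1\bigl(v(Z_v\cap\Phi(I))\bigr)\le C_L\,\mu(\Phi(I^\circ))
\qquad\text{for every cube }I .
\end{equation}
An open set $U$ is a disjoint union of cubes, so the case $\varphi=0$ gives
$\Le^1(v(Z_v\cap U))\le C\mu(U)$. By outer regularity this settles the case
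$\mu(E)=0$.

If $E$ is a Lipschitz graph, rotate so that it is the graph of $\varphi$. Let
$\delta=2^{-m}$ and sum \eqref{shear} over the cubes of side $\delta$ in the
slab $\{0\le x_n<\delta\}$. Their images cover $E$, so
$$
\Le^1(v(Z_v\cap E))\le C_L\,\mu(\{0<x_n-\varphi(x')<\delta\}).
$$
The right-hand side tends to zero with $\delta$.
\end{proof}

\begin{lem}\label{bv2}
The set $Z_v$ is covered by a $\mu$--null set and countably many Lipschitz
graphs.
\end{lem}

\begin{proof}
By \eqref{coarea}, $\H^{n-1}$--null sets are $\mu$--null. In view of the
Federer--Vol'pert theorem, we need only consider those $x\in Z_v$ that are
Lebesgue points of $\nabla v,\dots,\nabla^{n-1}v$. Below, the values of these
functions are their Lebesgue values. By Corollary~\ref{point}(iii),
$\nabla v(x)=0$.

A Lebesgue point at which $u=0$ does not belong to $\partial^*\{u>t\}$ for
$t\ne0$. Applying \eqref{coarea} to the components of $\nabla^{n-1}v$, we see
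that the points with $\nabla^{n-1}v(x)=0$ form a $\mu$--null set.

At each remaining point $x$, some partial derivative $u$ of $v$, of order
between $1$ and $n-2$, has $u(x)=0$ and $\nabla u(x)\ne0$. The function
$\zeta\mapsto u(\zeta)-\nabla u(x)\cdot(\zeta-x)$ and its gradient both have
Lebesgue value zero at $x$. By the Poincar\'e inequality on the balls
$B(x,2^{-i}r)$, $i\ge0$, the mean of its modulus over $B(x,r)$ is $o(r)$. Hence
there are $p\in\mathbb Q^n\setminus\{0\}$ and $j\in\mathbb N$ such that
$$
\frac1{|B(x,r)|}\int_{B(x,r)}|u(\zeta)-p\cdot(\zeta-x)|\,\dd\zeta
\le2^{-n-3}|p|\,r\qquad\text{for }0<r<1/j .
$$
Suppose that $x$ and $z$ satisfy this with the same $u,p,j$, and that
$r=|z-x|<1/(2j)$. Averaging over $B(x,r)\subset B(z,2r)$ gives
$$
|p\cdot(z-x)|\le(1+2^{n+1})2^{-n-3}|p|\,r\le\tfrac12|p||z-x| .
$$
So the points with given $u,p,j$ lie locally on a Lipschitz graph over
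$p^\perp$. There are only countably many such triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BV}]
Only the assertion on level sets remains, and for this it suffices to verify
$(*)$ when $n\ge3$. By Corollary~\ref{allk}, $\nabla^2v$ is dominated by a
weight $b$ with $\|b\|_2<\infty$. Let $c_Q$ be the sum of $b_{Q'}$ over the
$3^n$ cubes $Q'$ that make up $3Q$. Then $\|c\|_2<\infty$ and
$\av{|\nabla^2v|}_{3Q}\le s_Q$, where $s_Q$ refers to $c$.

Let $v^\delta$ be the standard mollification of $v$ at scale $\delta=2^{-m}$,
and put $w=v-v^\delta$. For $\ell(Q)\ge\delta$, Fubini's theorem gives
$$
\av{|\nabla w|}_Q\le C\delta s_Q,\qquad \av{|\nabla^2w|}_Q\le Cs_Q .
$$
On a cube $J$ of side $\delta$ we have $|\nabla^2v^\delta|\le Cs_J$, so the
second bound holds for smaller cubes as well. For $Q\subset J$ we may therefore
apply Lemma~\ref{chain} to $|\nabla w|$. Together with the first bound this
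yields
$$
\av{|\nabla w|}_Q\le C\sum_{R\supset Q}\min\{\delta,\ell(R)\}\,c_R
\qquad\text{for every cube }Q .
$$
Thus $\nabla w$ is dominated by the weight $C\min\{\delta,\ell(R)\}c_R$. Since
$\|c\|_2<\infty$, the norm $\|\cdot\|_1$ of this weight tends to zero with
$\delta$, by dominated convergence. This proves $(*)$.
\end{proof}

\end{document}
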